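\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\gB}{\gamma_{\mathrm B}}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
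\newtheorem{remark}[theorem]{Remark}

\title{On the convergence of the Douglas--Kroll--Hess expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The expansion of the block-diagonalized Coulomb--Dirac operator in powers of the coupling constant is studied. This
Douglas--Kroll--Hess expansion was known to converge for nuclear charges $Z\le62$. We prove that it converges in the norm
resolvent sense, at a geometric rate, for all coupling constants below $2/(\frac\pi2+\frac2\pi)$, that is, for $Z\le124$. This
covers every known element.

The proof splits the rotation of the spectral subspaces into two steps, each through an angle less than $\pi/4$. It resembles the
method of Seelmann [J.\ Anal.\ Math.\ \textbf{135} (2018), 313--343], but allows complex coupling constants. The intermediate operator is
given explicitly.
\end{abstract}

\maketitle

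%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and the main result}\label{sec:intro}

Let $D_0=-i\boldsymbol\alpha\cdot\nabla+\beta$ be the free Dirac operator on $\cH=L^2(\R^3;\C^4)$, and let $V$ be the operator of
multiplication by $1/\abs{x}$. An electron in the field of a point nucleus of charge $Z$ is described by
\[
 D_\gamma=D_0-\gamma V\,,\qquad \gamma=\frac{Z}{137.036\ldots}\,.
\]
We write $\cH_s$ for the Sobolev space $H^s(\R^3;\C^4)$ with the norm $\norm{u}_s=\norm{\abs{D_0}^su}$. For $\abs\gamma<1$ the
operator $D_\gamma$ has a distinguished self-adjoint realization whose domain lies in $\cH_{1/2}$, and zero belongs to its
resolvent set, see \cite{Nen76}. Let $P_\gamma$ be its spectral projection for the interval $(0,\infty)$.

If $\norm{P_\gamma-P_0}<1$, then the direct rotation
\begin{equation}\label{eq:U}
 U_\gamma=\bigl(P_0P_\gamma+(1-P_0)(1-P_\gamma)\bigr)\bigl(1-(P_\gamma-P_0)^2\bigr)^{-1/2}
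\end{equation}
is unitary and maps $\Ran P_\gamma$ onto $\Ran P_0$, see \cite[Section I.6.8]{Kato66}. The operator
\[
 H_\gamma:=U_\gamma D_\gamma U_\gamma^{-1}
\]
then commutes with $P_0$, so that electronic and positronic states are decoupled. The method of Douglas, Kroll, and Hess
\cite{DK74,Hess86} replaces the decoupled operator by a partial sum of its formal expansion
\begin{equation}\label{eq:DKH}
 H_\gamma\sim\sum_{n=0}^\infty\gamma^nh_n\,,\qquad h_0=D_0\,.
\end{equation}
It is a standard tool of relativistic quantum chemistry, see \cite{RW04}. The following question arises:

\smallskip
\emph{Does the expansion \eqref{eq:DKH} converge for all elements of the periodic table, in particular for the heavy ones for
which it is used?}
\smallskip

The first convergence proof is due to Siedentop and Stockmeyer \cite{SS06}. They showed that the partial sums converge to
$H_\gamma$ in the norm resolvent sense for $Z\le51$. Huber and Stockmeyer \cite{HS07} extended this approach to several electrons.
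Building on work by Langer and Tretter \cite{LT01}, Cuenin \cite{Cue12} obtained an exact block diagonalization for $Z\le124$, but
convergence of the expansion only for $Z\le62$. As far as we know, this is the best result to date. It excludes, for instance, gold
($Z=79$) and uranium ($Z=92$).

The present work answers the question in the affirmative. Set
\[
 \gB:=\frac{2}{\frac\pi2+\frac2\pi}=0.9060\ldots
\]
By the \emph{part in $\cH$} of a bounded operator $X\colon\cH_{1/2}\to\cH_{-1/2}$ we mean its restriction to
$\{u\in\cH_{1/2}\mid Xu\in\cH\}$. Our main result is the following.

\begin{introtheorem}\label{thm:main}
 There are bounded symmetric operators $h_n\colon\cH_{1/2}\to\cH_{-1/2}$, commuting with $P_0$, such that the power series
 $\sum_nz^nh_n$ converges in norm for all $z\in\C$ with $\abs z<\gB$. For real $\gamma$ with $\abs\gamma<\gB$ one has
 $\norm{P_\gamma-P_0}<1$, and $H_\gamma$ is the part in $\cH$ of $\sum_n\gamma^nh_n$.

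 Moreover, let $\abs\gamma<r<\gB$, and let $H_\gamma^{(k)}$ be the part in $\cH$ of $\sum_{n\le k}\gamma^nh_n$. Then there is $C>0$
 such that, for all sufficiently large $k$, the operator $H_\gamma^{(k)}$ is self-adjoint and boundedly invertible with
 \begin{equation}\label{eq:resolvent}
  \norm[\big]{(H_\gamma^{(k)})^{-1}-H_\gamma^{-1}}\le\varepsilon_k:=C\Bigl(\frac{\abs\gamma}{r}\Bigr)^{k+1}\,,
 \end{equation}
 and, in the sense of forms on $P_0\cH_{1/2}$,
 \begin{equation}\label{eq:forms}
  (1-\varepsilon_k)H_\gamma\le H_\gamma^{(k)}\le(1+\varepsilon_k)H_\gamma\,.
 \end{equation}
\end{introtheorem}

The condition $\gamma<\gB$ holds for $Z\le124$. It includes couplings above $\sqrt3/2$, for which $D_\gamma$ is not essentially
self-adjoint on $\cH_1$. By \eqref{eq:forms} and the minimax principle, all electronic energy levels are approximated with a
relative error of at most $\varepsilon_k$.

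We do not determine the exact radius of convergence, see Remark \ref{rem:limit}. As in \cite{SS06}, the decoupling transformation
is fixed to be \eqref{eq:U}. Nothing is claimed about variants that differ from it by a block diagonal unitary factor.

To prove Theorem \ref{thm:main}, one has to show that the angle between the perturbed and the unperturbed spectral subspaces stays
away from $\pi/2$, for complex couplings and in the form domain $\cH_{1/2}$. For bounded self-adjoint perturbations, Seelmann
\cite{Seel18}, refining the work of Albeverio and Motovilov \cite{AM13}, controls this angle as follows. Intermediate operators are
inserted, each step is bounded by at most $\pi/4$ by means of the $\sin2\Theta$ theorem \cite{DK70}, the steps are added by the
triangle inequality, and the intermediate operators are chosen as well as possible. Our argument resembles this strategy, with two differences. The
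intermediate operator is not taken from the segment between the two given operators, and it also determines the scalar
product in which the angles are measured. Two steps then suffice.

The paper is organized as follows. In Section \ref{sec:steps} we prove the two-step rotation bound and deduce Theorem
\ref{thm:main} from the existence of a suitable intermediate operator, stated in Theorem \ref{thm:intermediate}. This operator is
constructed in Section \ref{sec:proof}. Appendix \ref{app} contains two elementary inequalities.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A rotation in two steps}\label{sec:steps}

The scalar product $\ip{\cdot}{\cdot}$ of $\cH$ is antilinear in the first argument. The same symbol denotes the duality between
$\cH_{1/2}$ and $\cH_{-1/2}$, and $X^\dagger$ is the corresponding dual of an operator $X$. We set
\[
 J:=\sgn D_0\,,\qquad P_\pm:=\tfrac12(1\pm J)\,,\qquad \Omega:=\{z\in\C\mid\abs z<\gB\}\,.
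\]
Thus $P_+=P_0$. We use the inequalities of Hardy and Kato,
\begin{equation}\label{eq:HK}
 \norm{Vu}\le2\norm{u}_1\quad\text{ and }\quad \ip{u}{Vu}\le\frac\pi2\norm{u}_{1/2}^2\,,
\end{equation}
and the inequality of Evans, Perry, and Siedentop \cite{EPS96} and Tix \cite{Tix98},
\begin{equation}\label{eq:Tix}
 \gB\ip{u}{Vu}\le\norm{u}_{1/2}^2\quad\text{ for }\quad u\in P_\pm\cH_{1/2}\,.
\end{equation}
The case of $P_-$ follows from that of $P_+$ by charge conjugation.

By \eqref{eq:HK}, the operator $D_z:=D_0-zV$ is bounded from $\cH_{1/2}$ to $\cH_{-1/2}$. We denote by $\Dom(D_z)$ the domain of
its part in $\cH$. The first lemma rests on the accretivity of $JD_z$, in the spirit of \cite{LT01,Cue12}.

\begin{lemma}\label{lem:resolvent}
 For $z\in\Omega$, $\eta\in\R$, and $u\in\cH_{1/2}$ one has
 \begin{equation}\label{eq:coercive}
  \re\ip{Ju}{(D_z+i\eta)u}\ge\Bigl(1-\frac{\abs z}{\gB}\Bigr)\norm{u}_{1/2}^2\,.
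 \end{equation}
 The inverse $R_z(\eta):=(D_z+i\eta)^{-1}\colon\cH_{-1/2}\to\cH_{1/2}$ exists and is holomorphic in $z$. Moreover,
 \begin{equation}\label{eq:square}
  \int_\R\norm{D_zR_z(\eta)u}^2\,\dd\eta\le C\norm{u}_{1/2}^2\,,\qquad
  \int_\R\norm{R_z(\eta)\varphi}^2\,\dd\eta\le C\norm{\varphi}_{-1/2}^2\,,
 \end{equation}
 where $C$ can be chosen locally uniformly in $z$.
\end{lemma}

\begin{proof}
 Let $u_\pm:=P_\pm u$. Since $V\ge0$, inequality \eqref{eq:Tix} gives
 \[
  \abs{\ip{Ju}{Vu}}\le\tfrac12\ip{Ju}{VJu}+\tfrac12\ip{u}{Vu}=\ip{u_+}{Vu_+}+\ip{u_-}{Vu_-}\le\gB^{-1}\norm{u}_{1/2}^2\,.
 \]
 This proves \eqref{eq:coercive}. By the Lax--Milgram theorem, $R_z(\eta)$ exists and has norm at most $(1-\abs z/\gB)^{-1}$. It is
 holomorphic because $D_z$ is.

 Let $f\in\cH$ and $v:=R_z(\eta)f$. Then $\norm{v}_{1/2}^2\le C\norm v\norm f$ by \eqref{eq:coercive}. The identity
 $\im\ip vf=\eta\norm v^2-(\im z)\ip{v}{Vv}$ and \eqref{eq:HK} now yield $\abs\eta\norm v\le C\norm f$. Hence,
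 $D_zR_z(\eta)=1-i\eta R_z(\eta)$ is bounded on $\cH$, uniformly in $\eta$. It follows from $R_z=R_0+zR_zVR_0$ and Hardy's
 inequality that
 \[
  \norm{D_zR_z(\eta)u}\le C\norm{R_0(\eta)u}_1\,.
 \]
 By the spectral theorem, $\int_\R\norm{R_0(\eta)u}_1^2\,\dd\eta=\pi\norm u_{1/2}^2$. This proves the first estimate in
 \eqref{eq:square}. The second one follows from it, since $R_z(\eta)\varphi=D_zR_z(\eta)u$ with $u=R_z(0)\varphi$.
\end{proof}

For real $\gamma\in\Omega$, the part of $D_\gamma$ in $\cH$ is symmetric and surjective, hence self-adjoint. It is the realization
mentioned in Section \ref{sec:intro}. Next, we continue its sign to complex couplings.

\begin{lemma}\label{lem:sign}
 There is a holomorphic family $(K_z)_{z\in\Omega}$ of bounded operators on $\cH_{1/2}$ with
 \begin{equation}\label{eq:K}
  \ip{\varphi}{K_zu}=\frac1{2\pi}\int_\R\ip{\varphi}{(R_z(\eta)+R_z(-\eta))u}\,\dd\eta
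 \end{equation}
 for $\varphi\in\cH_{-1/2}$ and $u\in\cH_{1/2}$. One has $K_z^2=1$, and $K_\gamma$ is the restriction of $\sgn D_\gamma$ for real
 $\gamma$. Furthermore, for every $z\in\Omega$ there is $C>0$ such that
 \begin{equation}\label{eq:lower}
  \norm{u}_{1/2}^2\le C\int_\R\norm{D_zR_z(\eta)u}^2\,\dd\eta\,.
 \end{equation}
\end{lemma}

\begin{proof}
 Since $R_z(\eta)+R_z(-\eta)=2R_z(-\eta)D_zR_z(\eta)$, the integrand in \eqref{eq:K} equals
 $2\ip{R_{\bar z}(\eta)\varphi}{D_zR_z(\eta)u}$. By \eqref{eq:square}, the integral converges absolutely and defines a locally
 bounded family $K_z$ with
 \begin{equation}\label{eq:Kbound}
  \norm{K_zu}_{1/2}^2\le C\int_\R\norm{D_zR_z(\eta)u}^2\,\dd\eta\,.
 \end{equation}
 The integrals over bounded intervals are holomorphic in $z$ and locally uniformly bounded. Thus, $K_z$ is holomorphic by Vitali's
 theorem.

 For real $\gamma$ and $\varphi\in\cH$, the spectral theorem shows that \eqref{eq:K} equals $\ip{\varphi}{(\sgn D_\gamma)u}$. In
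 particular, $K_\gamma^2=1$, and this identity extends to $\Omega$ by analyticity. Finally, \eqref{eq:lower} follows from
 \eqref{eq:Kbound} and $u=K_z(K_zu)$.
\end{proof}

We now describe what we require of a single step.

\begin{definition}
 Let $q$ be a bounded Hermitian form on a Hilbert space $\cK$. A bounded operator $K$ on $\cK$ with $K^2=1$ is called
 \emph{$q$-acute} if there is $c>0$ with $\re q(u,Ku)\ge c\norm u^2$ for all $u\in\cK$.
\end{definition}

As the next proof shows, the eigenspaces of a $q$-acute operator are rotated by less than $\pi/4$ against the positive and
negative subspaces of $q$. This is analogous to the $\sin2\Theta$ bound in \cite{Seel18}. Two such steps add up to less than
$\pi/2$, and we need this fact in the following spectral form. A related obstruction to common Lyapunov functions is familiar in
control theory, cf.\ \cite{SN03}.

\begin{proposition}\label{prop:twoSteps}
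 If $K$ and $K'$ are both $q$-acute, then $K+\mu K'$ is boundedly invertible for all $\mu\ge0$. Equivalently, the spectrum of $K'K$
 does not meet $(-\infty,0]$.
\end{proposition}

\begin{proof}
 Let $Q$ be the self-adjoint operator representing $q$. Since $\re(QK)\ge c$, the operator $QK$ is boundedly invertible, and hence
 so is $Q$. We pass to the equivalent scalar product defined by $\abs Q$. If $E$ is the spectral projection of $Q$ for
 $(0,\infty)$, then in the new norm
 \[
  q(u,u)=\norm{Eu}^2-\norm{(1-E)u}^2=\norm u^2\cos2\theta\,,
 \]
 where $\theta$ is the angle between $u$ and $\Ran E$. By hypothesis, there is $\varepsilon\in(0,\frac\pi4]$ such that
 \begin{equation}\label{eq:oneStep}
  \pm q(u,u)\ge\sin(2\varepsilon)\norm u^2\quad\text{ whenever }\quad Ku=\pm u\ \text{ or }\ K'u=\pm u\,.
 \end{equation}

 Let $x\in\cK$ and $\mu\ge0$, and consider the vectors
 \[
  x_\pm:=\tfrac12\bigl((K\pm1)x,\ \sqrt\mu\,(K'\pm1)x\bigr)\in\cK\oplus\cK\,.
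 \]
 By \eqref{eq:oneStep}, the vector $x_+$ makes an angle of at most $\frac\pi4-\varepsilon$ with $\Ran(E\oplus E)$, and $x_-$ makes an
 angle of at most $\frac\pi4-\varepsilon$ with $\Ker(E\oplus E)$. Let $\Lambda$ be the real $2\times2$ reflection that reverses
 $(1,\sqrt\mu)$ and fixes $(\sqrt\mu,-1)$. It acts unitarily on $\cK\oplus\cK$ and commutes with $E\oplus E$. Hence, the bound for
 $x_-$ also holds for $\Lambda x_-$. By the triangle inequality for angles, the angle between $x_+$ and $\Lambda x_-$ is at least
 \[
  \frac\pi2-2\Bigl(\frac\pi4-\varepsilon\Bigr)=2\varepsilon\,,
 \]
 unless one of these vectors vanishes. In either case,
 \[
  \norm{x_+-\Lambda x_-}\ge\sin(2\varepsilon)\max\{\norm{x_+},\norm{x_-}\}\ge\tfrac12\sin(2\varepsilon)\norm x\,.
 \]
 On the other hand, the component of $x_+-\Lambda x_-$ along $(\sqrt\mu,-1)$ vanishes, and its component along the unit vector
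 $(1,\sqrt\mu)/\sqrt{1+\mu}$ is $(K+\mu K')x/\sqrt{1+\mu}$. Therefore, $K+\mu K'$ is bounded below, uniformly in $\mu\ge0$. It is
 invertible for $\mu=0$, and thus for all $\mu\ge0$ by the method of continuity.
\end{proof}

It remains to find an intermediate operator whose form makes both $K_z$ and $J$ acute. The following theorem provides it. Its proof
is deferred to Section \ref{sec:proof}.

\begin{theorem}\label{thm:intermediate}
 For every $z\in\Omega$ there are a bounded symmetric operator $B\colon\cH_{1/2}\to\cH_{-1/2}$ and a constant $c>0$ with the
 following properties:
 \begin{enumerate}
  \renewcommand{\theenumi}{\alph{enumi}}
  \item For $v\in\Dom(D_z)$ one has $Bv\in\cH$ and $\re\ip{Bv}{D_zv}\ge c\norm{D_zv}^2$.
  \item For $u\in P_\pm\cH_{1/2}$ one has $\pm\ip{u}{Bu}\ge c\norm u_{1/2}^2$.
 \end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:spectrum}
 For $z\in\Omega$ the spectrum of $JK_z$ on $\cH_{1/2}$ does not meet $(-\infty,0]$.
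\end{corollary}

\begin{proof}
 Consider the form $q(u,v):=\ip{Bu}{v}$ on $\cH_{1/2}$. By (b),
 \[
  \re q(u,Ju)=q(P_+u,P_+u)-q(P_-u,P_-u)\ge c\norm u_{1/2}^2\,,
 \]
 so that $J$ is $q$-acute.

 For $u\in\cH_{1/2}$ and $\eta\in\R$, the vector $v:=R_z(\eta)u$ belongs to $\Dom(D_z)$. Since $\ip{v}{Bv}$ is real, (a) implies that
 \[
  \re q(u,v)=\re\ip{(D_z+i\eta)v}{Bv}=\re\ip{D_zv}{Bv}\ge c\norm{D_zR_z(\eta)u}^2\,.
 \]
 Inserting this into \eqref{eq:K} with $\varphi=Bu$ and using \eqref{eq:lower}, we see that $K_z$ is $q$-acute as well. Now apply
 Proposition \ref{prop:twoSteps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
 By Corollary \ref{cor:spectrum}, the principal branch
 \begin{equation}\label{eq:W}
  W(z):=(JK_z)^{-1/2}=\frac1\pi\int_0^\infty(JK_z+\mu)^{-1}\,\frac{\dd\mu}{\sqrt\mu}
 \end{equation}
 is a holomorphic family of isomorphisms of $\cH_{1/2}$. Hence,
 \[
  h(z):=W(\bar z)^\dagger D_zW(z)\colon\cH_{1/2}\to\cH_{-1/2}
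 \]
 is a holomorphic family of isomorphisms on the disc $\Omega$. Its Taylor series $\sum_nz^nh_n$ converges in norm there.

 Let $\gamma\in\Omega$ be real, and write $K_\gamma$ also for $\sgn D_\gamma$ on $\cH$. For $\mu\ge0$, the inverse of
 $K_\gamma+\mu J$ on $\cH_{1/2}$ is symmetric with respect to $\ip\cdot\cdot$. By duality and interpolation, it extends to a bounded
 inverse on $\cH$. In particular, $-1$ is not in the spectrum of the unitary operator $X:=JK_\gamma$ on $\cH$. One has
 \[
  P_0P_\gamma+(1-P_0)(1-P_\gamma)=\tfrac12(1+X)\,,\qquad 1-(P_\gamma-P_0)^2=\tfrac14\abs{1+X}^2\,.
 \]
 It follows that $\norm{P_\gamma-P_0}<1$ and $U_\gamma=X^{1/2}$. Formula \eqref{eq:W} holds in both spaces, so that $W(\gamma)$ is
 the restriction of $U_\gamma^{-1}$ to $\cH_{1/2}$. Consequently, $h(\gamma)^{-1}$ agrees on $\cH$ with
 $U_\gamma D_\gamma^{-1}U_\gamma^{-1}$, that is, $H_\gamma$ is the part of $h(\gamma)$ in $\cH$. Since $h(\gamma)$ is symmetric and
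 commutes with $P_0$ for all real $\gamma\in\Omega$, every $h_n$ has these properties.

 Let $h^{(k)}:=\sum_{n\le k}\gamma^nh_n$. Cauchy's estimates give $\norm{h(\gamma)-h^{(k)}}\le C(\abs\gamma/r)^{k+1}$. For large $k$,
 the operator $h^{(k)}$ is therefore an isomorphism, and the inverses satisfy an estimate of the same form. The restriction of
 $(h^{(k)})^{-1}$ to $\cH$ is bounded, symmetric, and injective, and its inverse is $H_\gamma^{(k)}$. This proves the
 self-adjointness and \eqref{eq:resolvent}.

 Finally, $H_\gamma^{-1}$ is non-negative on $\Ran P_0$. By density, $h(\gamma)$ is a non-negative isomorphism from $P_0\cH_{1/2}$
 onto $P_0\cH_{-1/2}$. Its form is thus bounded below by a positive multiple of $\norm\cdot_{1/2}^2$, and \eqref{eq:forms} follows
 after enlarging $C$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:intermediate}}\label{sec:proof}

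We first define an intermediate operator for the massless problem. Its two properties are established in Lemmas \ref{lem:stepA} and
\ref{lem:stepB}. The mass term is then absorbed by adding a multiple of $J$. Throughout this section $z\in\Omega$ is fixed, and the
positive constants $c$ and $C$ may depend on $z$.

Set $T:=-i\boldsymbol\alpha\cdot\nabla$ and $T_z:=T-zV$. We recall the partial wave decomposition from \cite[Section 4.6]{Tha92}.
Let $\Pi$ be the orthogonal projection onto the states of total angular momentum $\frac12$. It commutes with $T$, $\beta$, and $V$.
On $\Ran(1-\Pi)$ all spinor components have orbital angular momentum at least $1$, so that Hardy's inequality improves to
\begin{equation}\label{eq:higher}
 \norm{Vu}\le\tfrac23\norm{Tu}\le\tfrac23\norm{D_0u}\quad\text{ for }\quad u\in(1-\Pi)\cH_1\,.
\end{equation}
The space $\Ran\Pi$ is the orthogonal sum of four channels that reduce $T$ and $V$. Each can be identified with $L^2(\R_+;\C^2)$ in
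such a way that $V=1/r$ and
\begin{equation}\label{eq:radial}
 T=\begin{pmatrix}0&-\partial_r-\frac1r\\[2pt] \partial_r-\frac1r&0\end{pmatrix}\,,
\end{equation}
where the first component has orbital angular momentum $0$. In each channel, $\cH_1$ corresponds to $H_0^1(\R_+;\C^2)$. Hence,
$C_c^\infty(\R_+;\C^2)$ is dense with respect to both $\norm\cdot_1$ and $\norm\cdot_{1/2}$. Let $p$ be the operator on $\Pi\cH_1$
that acts as $-i\partial_r$ in every channel.

Write
\[
 z=\sin\omega\,,\qquad\omega=a+ib\,,\qquad\abs a<\frac\pi2\,,\qquad\rho:=\cos\omega\,.
\]
Then
\begin{equation}\label{eq:param}
 \abs z^2=\sin^2a+\sinh^2b\quad\text{ and }\quad\re\rho=\cos a\cosh b>0\,.
\end{equation}

\begin{definition}
 The massless intermediate operator is
 \[
  B_0:=(\cosh b)\,T+\bigl((\sinh b)\,p-(\sin a)\,V\bigr)\Pi\,.
 \]
\end{definition}

This operator is symmetric and bounded from $\cH_1$ to $\cH$. By duality and interpolation, it extends to a bounded symmetric
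operator from $\cH_{1/2}$ to $\cH_{-1/2}$.

\begin{lemma}\label{lem:stepA}
 For $v\in\Dom(D_z)$ one has $B_0v\in\cH$ and $\re\ip{B_0v}{T_zv}\ge c\norm{T_zv}^2$.
\end{lemma}

\begin{proof}
 Note that $T_zv=D_zv-\beta v\in\cH$. It suffices to treat $\Ran(1-\Pi)$ and each of the four channels separately.

 Let $v\in\Ran(1-\Pi)$. By \eqref{eq:higher} and a Neumann series, $D_z$ maps $(1-\Pi)\cH_1$ onto $\Ran(1-\Pi)$. Since $D_z$ is
 injective on $\cH_{1/2}$, we have $v\in\cH_1$. The claim now follows from $\re\ip{Tv}{T_zv}\ge\frac13\norm{Tv}^2$ and
 $\norm{T_zv}\le2\norm{Tv}$.

 Now consider the component of $v$ in one of the channels. After a constant unitary change of basis in $\C^2$, the operator
 \eqref{eq:radial} has the diagonal entries $p$ and $-p$, and both off-diagonal entries equal $1/r$. Thus,
 \[
  T_z=\begin{pmatrix}p-\frac zr&\frac1r\\[2pt] \frac1r&-p-\frac zr\end{pmatrix}\,,\qquad
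  B_0=\begin{pmatrix}e^bp-\frac{\sin a}r&\frac{\cosh b}r\\[2pt] \frac{\cosh b}r&-e^{-b}p-\frac{\sin a}r\end{pmatrix}\,.
 \]
 Write the component as $v=(f,\,ie^{-i\omega}g)$, and put
 \[
  w:=g-f\,,\qquad L:=p+\frac{i\rho}r\,,\qquad\zeta:=e^{-ia}\cosh b\,.
 \]
 Using $ie^{\mp i\omega}=i\rho\pm z$ and $i\rho=i\cos a\cosh b+\sin a\sinh b$, one verifies that, in the sense of distributions on
 $\R_+$,
 \[
  T_zv=\bigl(F,\,-ie^{-i\omega}G\bigr)\quad\text{ and }\quad B_0v=\bigl(e^bX,\,-ie^{-i\omega}e^{-b}Y\bigr)\,,
 \]
 where
 \begin{align*}
  F&:=Lf+ie^{-i\omega}\frac wr\,, & G&:=Lg-ie^{i\omega}\frac wr\,,\\
  X&:=Lf+i\zeta\,\frac wr\,, & Y&:=Lg-i\bar\zeta\,\frac wr\,.
 \end{align*}
 Subtraction gives
 \begin{equation}\label{eq:FX}
  F-X=ie^{-ia}(\sinh b)\frac wr\,,\qquad G-Y=ie^{ia}(\sinh b)\frac wr\,,
 \end{equation}
 and, since $\re\zeta=\re\rho$,
 \begin{equation}\label{eq:diff}
  G-F=-i\Bigl(w'+\frac\rho rw\Bigr)\,,\qquad Y-X=-i\Bigl(w'+\frac{\bar\rho}rw\Bigr)\,.
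 \end{equation}

 The functions $F$ and $G$ are square integrable, and so is $w/\sqrt r$ by \eqref{eq:HK}. Lemma \ref{lem:hardy} and the first
 identity in \eqref{eq:diff} show that $w/r\in L^2(\R_+)$. By \eqref{eq:FX}, the functions $X$ and $Y$ are then square integrable.
 As $C_c^\infty(\R_+;\C^2)$ is dense, this means that $B_0v\in\cH$. Applying Lemma \ref{lem:hardy} to the second identity in
 \eqref{eq:diff}, we obtain
 \begin{equation}\label{eq:wBound}
  \norm[\Big]{\frac wr}\le\frac{\norm{Y-X}}{\re\rho+\frac12}\,.
 \end{equation}

 Put $M:=\norm X^2+\norm Y^2$. Since $\abs{e^{-i\omega}}=e^b$, it follows from \eqref{eq:FX} that
 \[
  e^{-b}\ip{B_0v}{T_zv}=\ip XF+\ip YG=M+i(\sinh b)\Bigl\langle e^{ia}X+e^{-ia}Y,\frac wr\Bigr\rangle\,.
 \]
 Because of $\abs{e^{2ia}-1}=2\abs{\sin a}$, one has
 \[
  \norm{e^{ia}X+e^{-ia}Y}\,\norm{Y-X}\le\tfrac12\norm{e^{ia}X+e^{-ia}Y}^2+\tfrac12\norm{Y-X}^2\le(1+\abs{\sin a})M\,.
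 \]
 Together with \eqref{eq:wBound}, this yields
 \[
  \re\ip{B_0v}{T_zv}\ge e^b\biggl(1-\frac{\abs{\sinh b}+\abs{\sin a\sinh b}}{\re\rho+\frac12}\biggr)M\,.
 \]
 The bracket is positive. Indeed, \eqref{eq:param} and $\abs z<1$ imply that $\abs{\sinh b}<\cos a\le\re\rho$ and
 $\abs{\sin a\sinh b}<\frac12$. Finally, $\norm{T_zv}^2\le CM$ by \eqref{eq:FX} and \eqref{eq:wBound}.
\end{proof}

The second step connects $B_0$ with the free operator. Let $P_\pm^0:=\frac12(1\pm\sgn T)$.

\begin{lemma}\label{lem:stepB}
 For $u\in P_\pm^0\cH_1$ one has
 \[
  \pm\ip{u}{B_0u}\ge\Bigl(1-\frac{\abs z}{\gB}\Bigr)\ip{u}{\abs Tu}\,.
 \]
\end{lemma}

\begin{proof}
 We have $Tu=\pm\abs Tu$ and $\cosh b\ge1$. It therefore suffices to show that, in each of the four channels,
 \begin{equation}\label{eq:channel}
  \abs[\big]{\ip{u}{((\sinh b)\,p-(\sin a)\,V)u}}\le\frac{\abs z}{\gB}\ip{u}{\abs Tu}\,.
 \end{equation}
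 We work in the representation \eqref{eq:radial}. On the first component, $\abs T$ acts as the square root $\abs p$ of the
 Dirichlet Laplacian on $\R_+$. Consider the Mellin transform
 \[
  \hat f(\tau):=\frac1{\sqrt{2\pi}}\int_0^\infty f(r)\,r^{-i\tau}\,\frac{\dd r}r\,.
 \]
 For $f,g\in C_c^\infty(\R_+)$ one has
 \begin{equation}\label{eq:mellin}
  \Bigl\langle f,\frac gr\Bigr\rangle=\int_\R\overline{\hat f}\hat g\,\dd\tau\,,\qquad
  \ip f{pg}=\int_\R\tau\,\overline{\hat f}\hat g\,\dd\tau\,,\qquad
  \ip f{\abs pg}=\int_\R m\,\overline{\hat f}\hat g\,\dd\tau\,,
 \end{equation}
 where
 \[
  m(\tau):=\frac2\pi\abs{\Gamma(1+i\tau)}^2\cosh^2\Bigl(\frac{\pi\tau}2\Bigr)=\tau\coth\Bigl(\frac{\pi\tau}2\Bigr)\,.
 \]
 The first two identities are Plancherel's theorem. The third is the classical Mellin representation of the sine transform, which
 diagonalizes $\abs p$; cf.\ \cite{Yaf99}. By Lemma \ref{lem:symbol}, the quotient $\varkappa(\tau):=m(\tau)/\sqrt{1+\tau^2}$ lies
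 in $[\frac2\pi,1]$. Hence, \eqref{eq:mellin} extends by continuity to $f,g\in H_0^1(\R_+)$.

 Let $u=(f,g)$. The first component of $Tu=\pm\abs Tu$ reads $-g'-g/r=\pm\abs pf$. By \eqref{eq:mellin}, this means
 $-(1+i\tau)\hat g=\pm m\hat f$, so that $\abs{\hat g}=\varkappa\abs{\hat f}$. It also gives
 \[
  \ip{u}{\abs Tu}=\pm2\re\Bigl\langle f,-g'-\frac gr\Bigr\rangle=2\int_\R m\abs{\hat f}^2\,\dd\tau\,.
 \]
 By \eqref{eq:param} and the Cauchy--Schwarz inequality,
 \[
  \abs{\tau\sinh b-\sin a}\le\abs z\sqrt{1+\tau^2}=\abs z\,\frac m\varkappa\,.
 \]
 The left-hand side of \eqref{eq:channel} is therefore at most
 \[
  \abs z\int_\R\frac m\varkappa\,(1+\varkappa^2)\abs{\hat f}^2\,\dd\tau
  \le\abs z\Bigl(\frac\pi2+\frac2\pi\Bigr)\int_\R m\abs{\hat f}^2\,\dd\tau=\frac{\abs z}{\gB}\ip{u}{\abs Tu}\,.\qedhere
 \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intermediate}]
 We show that $B:=B_0+NJ$ has the required properties if $N>0$ is large enough.

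 Let $v\in\Dom(D_z)$. Then $Bv\in\cH$ by Lemma \ref{lem:stepA}. Since $D_z=T_z+\beta$ and
 $\abs{\ip{B_0v}{\beta v}}\le C\norm v_{1/2}^2$, the same lemma gives
 \[
  \re\ip{B_0v}{D_zv}\ge c\norm{D_zv}^2-C\norm v_{1/2}^2\,.
 \]
 By \eqref{eq:coercive}, the last term is compensated by $N\re\ip{Jv}{D_zv}$ for large $N$. This proves (a).

 For (b), it suffices by density to consider $u\in P_\pm\cH_1$. Put $\tilde u:=P_\pm^0u$, so that
 $u-\tilde u=\pm\frac12(J-\sgn T)u$. At momentum $\xi$, with $E:=\sqrt{1+\abs\xi^2}$, the symbol of $J-\sgn T$ has the squared norm
 $(1-\abs\xi/E)^2+E^{-2}\le2E^{-2}$. Hence, $\norm{u-\tilde u}_1\le\norm u$. For every bounded symmetric operator
 $S\colon\cH_1\to\cH$, this implies that
 \[
  \abs{\ip{u}{Su}-\ip{\tilde u}{S\tilde u}}\le2\norm S\,\norm u^2\,.
 \]
 We use this for $S=B_0$ and $S=\abs T$, and apply Lemma \ref{lem:stepB} to $\tilde u$. In view of $\abs{D_0}\le\abs T+1$, the
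 result is
 \[
  \pm\ip{u}{B_0u}\ge c\norm u_{1/2}^2-C\norm u^2\,.
 \]
 Since $\pm\ip u{Ju}=\norm u^2$, property (b) holds for $N\ge C$.
\end{proof}

We close with two observations on the choice of the intermediate operator.

\begin{remark}
 For the trivial choice $B=D_0$, property (b) is obvious, but Hardy's inequality gives (a) only for $\abs z<\frac12$. The operator
 $B_0$ is found by requiring that it annihilate the singular solution $f=g=r^\rho$ of $T_zv=0$. Among the operators $T+sp-tV$ with
 real $s$ and $t$, this singles out $B_0/\cosh b$ on $\Ran\Pi$. For real $z$ one obtains $T_z$ itself. For non-real $z$ the radial
 momentum enters, so that the intermediate operator is not a Coulomb--Dirac operator.
\end{remark}

\begin{remark}\label{rem:limit}
 The bound $\abs z<\gB$ enters only through \eqref{eq:coercive} and Lemma \ref{lem:stepB}. For real $z$, the latter is the massless
 version of \eqref{eq:Tix}, whose constant is sharp. The present choice of $B$ therefore cannot reach beyond $\gB$. Whether
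 \eqref{eq:DKH} converges for a given $\gamma\in[\gB,1)$ is not decided here.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Two elementary inequalities}\label{app}

The first lemma is a form of Hardy's inequality on the half-line.

\begin{lemma}\label{lem:hardy}
 Let $\re\lambda>0$. Suppose that $w/\sqrt r$ and the distribution $h:=w'+\lambda w/r$ belong to $L^2(\R_+)$. Then
 \[
  \norm[\Big]{\frac wr}\le\frac{\norm h}{\re\lambda+\frac12}\,.
 \]
\end{lemma}

\begin{proof}
 The function $w_0(r):=r\int_0^1t^\lambda h(tr)\,\dd t$ satisfies $w_0'+\lambda w_0/r=h$. By Minkowski's inequality,
 \[
  \norm[\Big]{\frac{w_0}r}\le\norm h\int_0^1t^{\re\lambda-1/2}\,\dd t=\frac{\norm h}{\re\lambda+\frac12}\,.
 \]
 The difference $w-w_0$ is a multiple of $r^{-\lambda}$ and is square integrable on $(0,1)$ with respect to $\dd r/r$. Hence, it
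 vanishes.
\end{proof}

\begin{lemma}\label{lem:symbol}
 For all $\tau\in\R$ one has
 \[
  \frac4{\pi^2}(1+\tau^2)\le\tau^2\coth^2\Bigl(\frac{\pi\tau}2\Bigr)\le1+\tau^2\,.
 \]
\end{lemma}

\begin{proof}
 For real $x\neq0$, the partial fraction expansion gives
 \[
  \frac1{x^2}\ge\frac1{\sinh^2x}=\frac1{x^2}+2\sum_{n=1}^\infty\frac{x^2-n^2\pi^2}{(x^2+n^2\pi^2)^2}
  \ge\frac1{x^2}-2\sum_{n=1}^\infty\frac1{n^2\pi^2}=\frac1{x^2}-\frac13\,.
 \]
 With $x=\pi\tau/2$ and $\coth^2x=1+\sinh^{-2}x$, it follows that
 \[
  \frac4{\pi^2}+\frac23\tau^2\le\tau^2\coth^2\Bigl(\frac{\pi\tau}2\Bigr)\le\frac4{\pi^2}+\tau^2\,.
 \]
 Since $4/\pi^2<2/3$, this implies the claim. The case $\tau=0$ follows by continuity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
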